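\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T(S)}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\GM}{\partial_{GM}}
\newcommand{\JB}{\partial_{J}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\hyp}{\mathrm{hyp}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Stars at infinity in the Gardiner--Masur and joint boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stars at infinity of the Teichm\"uller metric in its horofunction boundary, the Gardiner--Masur boundary. For every finite-type surface and every boundary point, the star and the based star both equal the zero set. Thus the identity conjectured by Karlsson, which Jyothis and Tao disproved in the Thurston boundary, holds in the horofunction boundary. We deduce this from a theorem on the common refinement of the two boundaries, which also contains both main theorems of Jyothis and Tao. The main step is that boundary points have zero intersection exactly when they can be approximated by orbits of a single Dehn multitwist. We also show that based stars in the common refinement can depend on the basepoint.
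\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a connected oriented finite-type surface whose complexity, the number of curves in a pants decomposition, is at least one. Its Teichm\"uller space $\T$ has two classical compactifications by length functions. Hyperbolic length gives Thurston's boundary $\PML$, which is the horofunction boundary of the Thurston metric \cite{Wal14}. Extremal length gives the Gardiner--Masur boundary $\GM$ \cite{GM91}, which is the horofunction boundary of the Teichm\"uller metric \cite{LSu}.

Karlsson \cite{Kar05} attached to each boundary point $\xi$ of a compactified metric space its \emph{star} $\star(\xi)$, a limit of half-spaces, and a possibly smaller \emph{based star} $\star_b(\xi)$. He conjectured that for the Teichm\"uller metric the star of $[\xi]\in\PML$ is the zero set $Z([\xi])=\{[\eta]:i(\xi,\eta)=0\}$. Duchin and Fisher \cite{DF21} showed that the star contains the zero set. Jyothis and Tao \cite{JT26} recently disproved the conjecture by computing the stars in $\PML$ for both metrics:
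\begin{equation}\label{eq:JT}
\star^T_b([\xi])=\star^T([\xi])=Z^{(2)}([\xi]),\qquad
\star^{\Th}_b([\xi])=\star^{\Th}([\xi])=Z([\xi]).
\end{equation}
Here $Z^{(2)}([\xi])$ is the set of $[\eta]$ with $Z([\xi])\cap Z([\eta])\ne\emptyset$. For closed surfaces, the identity $\star^{\Th}=Z$ is due to Liu and Shi \cite{LS24}.

Our first theorem shows that the second step in \eqref{eq:JT} disappears when the Teichm\"uller metric is given its own boundary. Miyachi \cite{Miy14} extended the intersection number to $\GM$, so each $p\in\GM$ has a zero set $Z(p)=\{q\in\GM:i(p,q)=0\}$.

\begin{introthm}\label{thm:GM}
For the Teichm\"uller metric, every $b\in\T$ and every $p\in\GM$,
\[\star_b^T(p)=\star^T(p)=Z(p).\]
\end{introthm}

The inclusion $\star^T(p)\subset Z(p)$ follows quickly from Miyachi's work, and we claim no novelty for it. To our recollection Liu and Shi also obtain it, with equality for special points, although we have not been able to consult their paper. The content of Theorem \ref{thm:GM} is the reverse inclusion for all points. The pinching construction of \cite{JT26} does not apply, because the pinched curve determines the limit in $\GM$. Nor does it suffice to treat limits of geodesic rays, which are nowhere dense in $\GM$ in complexity at least two \cite{AFB25}.

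Theorem \ref{thm:GM} and both formulas in \eqref{eq:JT} come from one finer result. The \emph{joint boundary} $\JB\subset\PML\times\GM$ consists of the pairs $\omega=([\xi],p)$ that are the two limits of a single sequence in $\T$. For a lamination or a point $q\in\GM$, put $i(\omega,q)=i(\xi,q)+i(p,q)$. Define
\[Z(\omega)=\{([\eta],q)\in\JB: i(\omega,\eta)=i(\omega,q)=0\}.\]

\begin{introthm}\label{thm:joint}
Let $b\in\T$.
\begin{enumerate}
\item[(i)] For every $\omega\in\JB$,
\[Z(\omega)\subset\star_b^T(\omega)\subset\star^T(\omega)\subset\{([\eta],q)\in\JB:i(\omega,q)=0\},\]
and these four sets have the same image in $\GM$.
\item[(ii)] For every $\omega\in\JB$,
\[Z(\omega)\subset\star_b^{\Th}(\omega)\subset\star^{\Th}(\omega)\subset\{([\eta],q)\in\JB:i(\omega,\eta)=0\},\]
and these four sets have the same image in $\PML$.
\item[(iii)] For every $[\xi]\in\PML$, with $\omega$ ranging over the points of $\JB$ above $[\xi]$,
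\[\bigcup_\omega\star_b^T(\omega)=\bigcup_\omega\star^T(\omega)=\{([\eta],q)\in\JB:i(\xi,q)=0\}.\]
\end{enumerate}
\end{introthm}

Part (i) projects to Theorem \ref{thm:GM}, and parts (ii) and (iii) project to \eqref{eq:JT}. In particular, the intermediate lamination in the definition of $Z^{(2)}$ comes from the coordinate $q$, which the Thurston boundary forgets.

The main work is the following characterization of zero intersection, which involves no metric.

\begin{introthm}\label{thm:twist}
Points $\omega_1,\dots,\omega_r\in\JB$ lie in each other's zero sets if and only if the following holds. For all neighborhoods $V_k$ of $\omega_k$, there are a nontrivial positive Dehn multitwist $T$ and points $X_1,\dots,X_r\in\T$ such that $T^nX_k\in V_k$ for all $k$ and all large $n$.
\end{introthm}

The proof has three steps. We first express a boundary point as a function of the intersection numbers with finitely many ergodic laminations. We then replace these laminations by disjoint curves that both approximate them and detect their coefficients. This approximates every $\omega_k$ by the limit of a multitwist orbit about one common multicurve. Finally we equalize the twisting exponents, one curve at a time.

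\begin{introcor}\label{cor:metrics}
Let $d$ be a mapping-class-group invariant metric on $\T$, possibly asymmetric, such that $d(b,z)\to\infty$ as $z$ leaves compact sets. In each of $\PML$, $\GM$ and $\JB$, the based star of every point for $d$ contains its zero set.
\end{introcor}

This applies, for example, to the K\"ahler--Einstein, length spectrum and reversed Thurston metrics.

Join two boundary points by an edge when one lies in the star of the other. Duchin and Fisher conjectured that the resulting distance on $\PML$ restricts to the curve graph distance. By \eqref{eq:JT} this fails in $\PML$, but it holds in $\GM$.

\begin{introcor}\label{cor:curve}
For the Teichm\"uller metric, the star relation on $\GM$ is closed and symmetric. If $S$ has complexity at least two, the star distance between two simple closed curves equals their distance in the curve graph.
\end{introcor}

One might expect the last two inclusions in Theorem \ref{thm:joint}(i) to be equalities already in $\JB$. This is false.

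\begin{introthm}\label{thm:example}
If $S$ has complexity at least three, there are $\omega,\omega'\in\JB$ such that $\omega'\in\star_b^T(\omega)$ for some basepoints $b$ but not for others, and $\omega\notin\star^T(\omega')$.
\end{introthm}

Karlsson noted that both phenomena were possible a priori. An asymmetric star relation was first found by Jones and Kelsey \cite{JK}, in a Diestel--Leader graph. We do not determine the individual stars in $\JB$ beyond the bounds of Theorem \ref{thm:joint}.

Section \ref{sec:prelim} collects background, and Section \ref{sec:stars} proves the upper bounds on stars. Sections \ref{sec:dual} and \ref{sec:short} treat ergodic measures and short curves. Section \ref{sec:twist} proves Theorems \ref{thm:GM}--\ref{thm:twist} and the corollaries. Section \ref{sec:example} proves Theorem \ref{thm:example}.

\section{Preliminaries}\label{sec:prelim}

A \emph{curve} is an isotopy class of essential simple closed curves. We identify measured laminations with measured foliations, and refer to \cite{FLP} for their basic theory. Fix a basepoint $b\in\T$.

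\subsection*{Extremal length}
Write $e_x(\mu)=\Ext_x(\mu)^{1/2}$, and write $\ell_x(\mu)$ for hyperbolic length. Let $\phi_\mu$ be the quadratic differential on $x$ with vertical foliation $\mu$ \cite{HM79}, and let $\rho_\mu=|\phi_\mu|^{1/2}$. Conformal metrics on $x$ have the inner product $\langle\rho,\rho'\rangle=\int_x\rho\rho'$. We have $\|\rho_\mu\|=e_x(\mu)$, and the hyperbolic metric $\rho_{\hyp}$ has norm $C_0=\sqrt{2\pi|\chi(S)|}>1$. Moreover
\begin{equation}\label{eq:CS}
i(\nu,\mu)\le\langle\rho_\nu,\rho_\mu\rangle\le e_x(\nu)e_x(\mu),\qquad
\ell_x(\mu)\le\langle\rho_{\hyp},\rho_\mu\rangle\le C_0e_x(\mu).
\end{equation}
For a weighted multicurve $\mu$, this follows by integrating over the closed vertical trajectories of $\phi_\mu$. The general case follows by continuity.

For $\mu\ne0$ put $\hat\rho_\mu=\rho_\mu/e_x(\mu)$, and let $\mu^*$ be the horizontal foliation of $\phi_\mu$, scaled so that $e_x(\mu^*)=1$. Then $\rho_{\mu^*}=\hat\rho_\mu$ and $i(\mu,\mu^*)=e_x(\mu)$. Hence
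\begin{equation}\label{eq:dual}
e_x(\mu)=\max\{i(\nu,\mu):e_x(\nu)\le1\}.
\end{equation}
In particular, $e_x$ is monotone and subadditive in the weights of a multicurve.

If $\alpha$ is a curve with $\ell=\ell_x(\alpha)$, its standard collar has modulus $W=\frac2\ell\arctan(1/\sinh\frac\ell2)$. Together with Maskit's inequality \cite{Mas85}, this gives
\begin{equation}\label{eq:collar}
\frac\pi\ell-1\le W\le\frac1{\Ext_x(\alpha)}\le\frac\pi\ell .
\end{equation}

\subsection*{The three compactifications}
By \cite{Ker80,Thu86}, we have $d_T(x,z)=\log\sup e_z/e_x$ and $d_{\Th}(x,z)=\log\sup\ell_z/\ell_x$, with suprema over $\ML\setminus\{0\}$. Put
\[R(x)=\exp d_T(b,x),\quad Q(x)=\exp d_{\Th}(b,x),\quad E_x=e_x/R(x),\quad L_x=\ell_x/Q(x).\]
Both $R$ and $Q$ tend to infinity as $x$ leaves compact sets.

Give functions on $\ML$ the topology of locally uniform convergence. The closure of $\{E_x\}$ is the Gardiner--Masur compactification \cite{LSu,Wal19}, and we write $E_p$ for the function of $p\in\GM$. The closure of $\{L_x\}$ is the Thurston compactification \cite{Wal14}. We scale the representative of $[\xi]\in\PML$ so that its function is $i(\xi,\cdot)$. A multiple of $i(\xi,\cdot)$ also belongs to $\GM$, so $\PML\subset\GM$ \cite{GM91}. The \emph{joint compactification} $\T\cup\JB$ is the closure of $\{(L_x,E_x)\}$.

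For the two metrics, the function $\Phi_z(x)=d(x,z)-d(b,z)$ is given by
\begin{equation}\label{eq:Phi}
\Phi^T_z(x)=\log\sup E_z/e_x,\qquad\Phi_z^{\Th}(x)=\log\sup L_z/\ell_x .
\end{equation}
These formulas extend continuously in $z$ to $\GM$ and to $\PML$, respectively.

\subsection*{Measured laminations}
A \emph{cone} $\Sigma$ is the set of nonnegative combinations of pairwise nonproportional ergodic laminations $G_1,\dots,G_k$ with $i(G_j,G_l)=0$ for all $j,l$. Generators that are curves are given weight one. Every $\nu\in\Sigma$ is uniquely of the form $\sum a_j(\nu)G_j$. Any family of measured laminations with pairwise zero intersection lies in a cone, since there are boundedly many pairwise nonintersecting projective classes of ergodic laminations. By Walsh \cite[Section 6]{Wal14}, for $\xi\in\Sigma$ and $\nu\in\ML$,
\begin{equation}\label{eq:walsh}
i(\nu,\cdot)\le i(\xi,\cdot)\iff\nu\in\Sigma\text{ and }a_j(\nu)\le a_j(\xi)\text{ for all }j.
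\end{equation}

\subsection*{Winding}
Fix a curve $\alpha$ and write $m(\nu)=i(\nu,\alpha)$. On the hyperbolic surface $b$, take the collar about $\alpha$ of half the standard radius. An arc crossing this collar has a real winding number: its displacement along $\alpha$ divided by $\ell_b(\alpha)$. If $m(\nu)>0$, let $t(\nu)$ be the integral of the winding number over the crossing arcs of the geodesic lamination $\nu$. If $m(\nu)=0$, let $t(\nu)$ be the weight of $\alpha$ in $\nu$.

With a suitable sign convention for the Dehn twist $T_\alpha$, we have the following standard properties; compare \cite[Section 3]{Min96}.
\begin{enumerate}
\item[(W1)] $|t(\nu)m(\lambda)-t(\lambda)m(\nu)|\le i(\nu,\lambda)+m(\nu)m(\lambda)$.
\item[(W2)] $t(T_\alpha^k\nu)=t(\nu)+km(\nu)+O(m(\nu))$, uniformly in $k$ and $\nu$.
\item[(W3)] The function $t$ is bounded on compact sets. If $\nu_n\to\nu$ and $m(\nu)=0$, then $|t(\nu_n)|\to t(\nu)$.
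\end{enumerate}
Indeed, arcs with winding numbers $w,w'$ cross at least $|w-w'|-1$ times, which gives (W1). Property (W2) is the usual coarse equivariance of twisting in the annular cover. For (W3), disjoint arcs have winding numbers within one of each other. So $|t(\nu)|$ differs by $O(m(\nu))$ from the $\nu$-measure of a fixed arc crossing the collar perpendicularly.

For $x\in\T$, put $h_x=\alpha^*/e_x(\alpha)$ and $N(x)=t(h_x)$. Then $m(h_x)=1$ and $e_x(h_x)=1/e_x(\alpha)$. By (W1) and \eqref{eq:CS},
\begin{equation}\label{eq:N}
|t(\nu)-N(x)\,i(\nu,\alpha)|\le\frac{e_x(\nu)}{e_x(\alpha)}+i(\nu,\alpha).
\end{equation}

\section{Stars at infinity}\label{sec:stars}

Fix a metric $d$ and one of the three compactifications. For a boundary point $\omega$ and $C\ge0$, set
\[\star_b(\omega,C)=\bigcap_V\overline{\Big\{z\in\T:\inf_{x\in V\cap\T}d(x,z)\le d(b,z)+C\Big\}},\]
where $V$ runs over the neighborhoods of $\omega$. The based star is $\star_b(\omega)=\star_b(\omega,0)$. The star $\star(\omega)$ is the closure of $\bigcup_C\star_b(\omega,C)$, and it does not depend on $b$. Define
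\[\Delta_b(\omega,\omega')=\liminf_{x\to\omega,\ z\to\omega'}\big(d(x,z)-d(b,z)\big).\]
The definitions give the sequence criterion of \cite{DF21,JT26}:
\begin{equation}\label{eq:criterion}
\Delta_b(\omega,\omega')<C\ \Longrightarrow\ \omega'\in\star_b(\omega,C)\ \Longrightarrow\ \Delta_b(\omega,\omega')\le C .
\end{equation}
By compactness, the value of $\Delta_b$ on a pair in $\PML$ or in $\GM$ is the minimum of its values on the lifts of that pair to $\JB$.

\subsection{Support functions and the first direction}

A nonempty compact set $K\subset\ML$ \emph{represents} a function $F$ if $F=\max_{\nu\in K}i(\nu,\cdot)$. We then call $F$ a \emph{support function}. Its largest representing set is $K(F)=\{\nu:i(\nu,\cdot)\le F\}$. If $K$ and $K'$ represent $F$ and $F'$, put
\[i(F,F')=\max_{K\times K'}i=\max_{K'}F=\max_KF'.\]
The last two expressions show that this does not depend on $K$ or $K'$.

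\begin{lemma}\label{lem:support}
The functions $E$ and $L$ of every point of the joint compactification are support functions. For $x\in\T$,
\begin{equation}\label{eq:bodies}
K(E_x)=\{e_x\le1/R(x)\},\qquad K(L_x)\subset\{e_x\le C_0/Q(x)\}.
\end{equation}
If $F_n\to F$ are such functions, then the sets $K(F_n)$ lie in a fixed compact set, and each of their Hausdorff accumulation points represents $F$. The pairing $i$ is continuous on these functions, and $i(E_p,E_p)=E_p(\xi)=0$ for $([\xi],p)\in\JB$.
\end{lemma}

\begin{proof}
Equations \eqref{eq:CS} and \eqref{eq:dual} give \eqref{eq:bodies} and show that $E_x$ is a support function. Given a curve $\mu$, complete it to a maximal geodesic lamination on $x$. The horocyclic foliation $\nu$ of this lamination satisfies $i(\nu,\cdot)\le\ell_x$, with equality at $\mu$ \cite{Thu86}. Since weighted curves are dense, $L_x$ is a support function.

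All our functions are at most $C_0e_b$, so all the sets $K(F)$ lie in $\{e_b\le C_0\}$. Continuity of $i$ on $\ML$ now gives the assertions about limits, including that boundary functions are support functions. Finally, \eqref{eq:bodies} gives $i(E_x,E_x)=R(x)^{-2}$ and $i(E_x,L_x)\le C_0/(R(x)Q(x))$. Both tend to zero at the boundary.
\end{proof}

We write $i(p,q)=i(E_p,E_q)$ and $i(p,\mu)=E_p(\mu)$. Since $i(E_x,E_z)=e^{d_T(x,z)}/(R(x)R(z))$, this is Miyachi's intersection number \cite{Miy14}. Its zero sets were described in \cite{Miy13}.

By the lemma, $K(E_p)$ lies in a cone for every $p\in\GM$. We say that a cone $\Sigma$ \emph{carries} $p$ if $K(E_p)\subset\Sigma$, and carries $([\xi],p)$ if also $\xi\in\Sigma$. Let $\Sigma_p$ be the smallest cone carrying $p$. Having zero intersection with $p$ is equivalent to having zero intersection with every generator of $\Sigma_p$.

\begin{proposition}\label{prop:first}
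Let $\omega,\omega'\in\JB$ with $\omega'=([\eta],q)$. If $i(\omega,q)>0$, then $\Delta^T_b(\omega,\omega')=+\infty$. If $i(\omega,\eta)>0$, then $\Delta_b^{\Th}(\omega,\omega')=+\infty$.
\end{proposition}

\begin{proof}
Let $F_z=E_z$ for the Teichm\"uller metric and $F_z=L_z$ for the Thurston metric. By \eqref{eq:Phi}, \eqref{eq:CS} and \eqref{eq:dual},
\[C_0e^{\Phi_z(x)}\ge\sup\frac{F_z}{e_x}=\max_{K(F_z)}e_x\ge\max\Big\{R(x)\,i(E_x,F_z),\ \frac{Q(x)}{C_0}\,i(L_x,F_z)\Big\}.\]
As $x\to\omega$ and $z\to\omega'$, one of the two pairings has a positive limit, while $R(x),Q(x)\to\infty$.
\end{proof}

\section{Dual multicurves}\label{sec:dual}

Lenzhen and Masur \cite{LM10} approximated the ergodic measures on a lamination by disjoint curves. We need such curves to detect the ergodic coefficients as well. The proof closes up generic leaves, as do Bestvina, Chaika and Hensel \cite[Section 5]{BCH25} for a related purpose. The counting is in the spirit of Boshernitzan \cite{Bos85}.

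\begin{proposition}\label{prop:dual}
Let $\Sigma$ be a cone with generators $G_1,\dots,G_k$. There are multicurves $\Gamma_n=\{\gamma_{1,n},\dots,\gamma_{k,n}\}$ and numbers $u_{j,n}>0$ with the following properties.
\begin{enumerate}
\item[(i)] $u_{j,n}\gamma_{j,n}\to G_j$, and $\gamma_{j,n}=G_j$ if $G_j$ is a curve.
\item[(ii)] If $G_j$ is not a curve, then $i(G_j,\gamma_{j,n})>0$ and $i(G_l,\gamma_{j,n})/i(G_j,\gamma_{j,n})\to0$ for $l\ne j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Realize $\sum G_j$ as the vertical foliation of a quadratic differential. The generators that are curves give cylinders, and the others are ergodic transverse measures on the minimal domains. From now on $j$ indexes only the latter.

Let $I$ consist of one horizontal segment inside each minimal domain. Lebesgue measure on $I$ is the sum of the mutually singular measures $G_j$. First returns to $I$ cut the minimal domains into finitely many rectangles, which form a train track with one switch for each segment. Weights on this track determine measured laminations continuously. Let $\theta_j$ be the vector of $G_j$-widths of the rectangles, scaled to have sum one. These vectors are distinct. Fix $\epsilon>0$ smaller than half the distance between any two of them.

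By the Lebesgue density theorem, there are $\delta>0$ and sets $B_j\subset I$ with $G_j(B_j)>\frac12G_j(I)$ such that
\begin{equation}\label{eq:density}
\sum_{l\ne j}G_l(J)\le\epsilon\,G_j(J)
\end{equation}
for every interval $J\subset I$ of length less than $\delta$ that meets $B_j$.

For an integer $L$, cut $I$ at the points whose leaf runs into the vertical side of a rectangle within $L$ returns in either direction. This leaves at most $CL$ open intervals, called \emph{cells}, where the integer $C$ does not depend on $L$. By minimality, all cells are shorter than $\delta$ when $L$ is large. The points of a cell have the same itinerary through the next $L$ rectangles in each direction. Let $F_L(y)$ be the frequency vector of these $2L$ rectangles. The sets
\[I_j=\{y:|F_L(y)-\theta_j|<\epsilon\}\]
are pairwise disjoint unions of cells.

Fix $j$. By Birkhoff's theorem there is a regular leaf, with successive returns $y_0,y_1,\dots$ to $I$, that visits the rectangles with frequencies $\theta_j$ and visits $B_j$ with frequency greater than $\frac12$. (For a nonorientable foliation, apply the theorem to points equipped with a direction. Forward and backward averages agree almost everywhere, so they define functions constant on leaves, and ergodicity applies.)

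Consider the points $y_a$ with $L\le a\le(4C+1)L$. Each $2LF_L(y_a)$ is a difference of two Birkhoff sums of length $O(L)$. So for large $L$ all these points lie in $I_j$. Also, more than $2CL$ of them lie in $B_j$. Hence one of them, $v\in B_j$, is neither leftmost nor rightmost in its cell. Let $v_-<v<v_+$ be its neighbors among the points considered.

If the leaf crosses $I$ in the same direction at $v$ and at one of its neighbors, let $J$ be the interval between these two points. Otherwise the directions at $v_-$ and $v_+$ agree, and we let $J=[v_-,v_+]$. In either case, close up the leaf segment between the endpoints of $J$ by adding $J$. The resulting curve $\gamma_j$ is simple, unless $J=[v_-,v_+]$ and the segment passes through $v$.

In that remaining case the segment is the union of two arcs. Up to symmetry, one joins $v_-$ to $v$ and meets $J$ from above at both ends, and the other joins $v$ to $v_+$ and meets $J$ from below. Define $\gamma_j$ by connecting the upper end at $v_-$ to the lower end at $v$, and the upper end at $v$ to the lower end at $v_+$. This is a single simple closed curve, and its two horizontal jumps go to the same side of the direction of travel.

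In all cases $\gamma_j$ can be tilted to a closed transversal of the foliation. Closed transversals minimize transverse measure \cite{FLP}, so $i(G_l,\gamma_j)=G_l(J)$ for all $l$. Since $v\in J$, \eqref{eq:density} shows that $i(G_j,\gamma_j)>0$ and that the ratios in (ii) are at most $\epsilon$. The curves $\gamma_j$ are pairwise disjoint, because each consists of full return arcs and of intervals in $I_j$. They also miss the cylinders.

It remains to locate $[\gamma_j]$. Let the leaf segment run from $y_a$ to $y_{a+m}$, and let $r_c$ be the basis vector of the rectangle between $y_c$ and $y_{c+1}$. The two endpoints have the same cell and the same direction, so $r_{a+s}=r_{a+m+s}$ for $-L\le s<L$. Therefore $\sum_{c=a}^{a+m-1}r_{c+s}$ is independent of $s\in[-L,L]$. For $s=0$ this sum is the weight vector of $\gamma_j$. Averaging over $-L\le s<L$, we find that the weight vector divided by $m$ is the mean of the $F_L(y_c)$. So it lies within $\epsilon$ of $\theta_j$. Letting $\epsilon\to0$ completes the proof.
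\end{proof}

\section{Short curves}\label{sec:short}

The estimates in this section are versions, with multiplicative error $1+o(1)$, of the product structure of the thin part \cite{Ker80,Min96}. A weighted multicurve \emph{avoids} $\alpha$ if its components are disjoint from $\alpha$ and different from $\alpha$. We write an annulus of modulus $W$ as $U=\{w=u+\mathrm{i}v:0<v<W\}/\mathbb Z$, and put $U_m=\{m\le v\le W-m\}$.

\begin{lemma}\label{lem:fourier}
Let $U\subset x$ be an annulus with core $\alpha$ and modulus $W\ge6$, and let $\mu$ avoid $\alpha$. Write $\phi_\mu=\sum_kc_ke^{2\pi \mathrm{i}kw}dw^2$ on $U$. For a universal constant $C$ and all $2\le m<W/2$,
\[|c_0|\le Ce^{-\pi W}\Ext_x(\mu),\qquad\int_{U_m}|\phi_\mu|\le C\big(We^{-\pi W}+e^{-2\pi m}\big)\Ext_x(\mu).\]
\end{lemma}

\begin{proof}
Scale so that $\Ext_x(\mu)=1$, and write $\phi_\mu=\phi(w)dw^2$. Within height one of each end of $U$ there is a circle on which $\int|\phi|\,du\le1$. Estimating the Fourier coefficients on these circles gives
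\[|\phi-c_0|\le C'e^{-2\pi\min(v,W-v)}\quad\text{on }U_2.\]
Suppose that $|c_0|$ exceeds a sufficiently large multiple of $e^{-\pi W}$. Then on $|v-W/2|\le1$ the natural coordinate $\int\sqrt{\phi/c_0}\,dw$ has derivative within $\frac1{100}$ of $1$. Its image contains a straight line parallel to its period, so $\phi_\mu$ has a closed regular geodesic homotopic to $\alpha$. If this geodesic is vertical, then $\alpha$ is a component of $\mu$. If it is not, then $i(\mu,\alpha)>0$. Both are excluded, which proves the first bound. The second follows by integration.
\end{proof}

\begin{lemma}\label{lem:orth}
As $\ell_x(\alpha)\to0$, we have $\langle\hat\rho_\alpha,\rho_{\hyp}\rangle\to0$ and $\langle\hat\rho_\alpha,\hat\rho_\mu\rangle\to0$, uniformly over $\mu\neq0$ avoiding $\alpha$. If the lengths of distinct curves $\alpha_1,\dots,\alpha_r$ tend to zero, then
\begin{equation}\label{eq:add}
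\Ext_x\Big(\mu+\sum s_j\alpha_j\Big)=(1+o(1))\Big(\Ext_x(\mu)+\sum s_j^2\Ext_x(\alpha_j)\Big),
\end{equation}
uniformly over $s_j\ge0$ and over $\mu$ avoiding every $\alpha_j$.
\end{lemma}

\begin{proof}
Let $U$ be the standard collar of $\alpha$. The metric $\rho_{h_x}$ is a multiple of $\hat\rho_\alpha$, has area $1/\Ext_x(\alpha)$, and gives every loop homotopic to $\alpha$ length at least one. By Cauchy--Schwarz its area in $U_m$ is at least $W-2m$. So \eqref{eq:collar} gives
\begin{equation}\label{eq:outside}
\int_{x\setminus U_m}\rho_{h_x}^2\le2m+1.
\end{equation}
Take $m=\sqrt W$. Then the area of $\hat\rho_\alpha$ outside $U_m$ tends to zero. The area of $\hat\rho_\mu$ inside $U_m$ tends to zero by Lemma \ref{lem:fourier}. So does that of $\rho_{\hyp}$, because the Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
\rho_{\hyp}\le\frac{\pi\,|dw|}{2\min(v,W-v)}
\end{equation}
on any embedded annulus. This proves the first assertion.

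Let $\mu_j$ be the nonzero summands of $\sigma=\mu+\sum s_j\alpha_j$. The unit vectors $\hat\rho_{\mu_j}$ are asymptotically orthonormal. By \eqref{eq:dual} and \eqref{eq:CS} we have $e_x(\sigma)\le\|\sum\rho_{\mu_j}\|$, which gives the upper bound in \eqref{eq:add}. Also $e_x(\mu_j)\le i(\mu_j^*,\sigma)\le\langle\hat\rho_{\mu_j},\rho_\sigma\rangle$, and Bessel's inequality gives the lower bound.
\end{proof}

When $\alpha$ is not short, \eqref{eq:N} recovers the weight of $\alpha$ in a limit. The next lemma is the substitute when $\alpha$ is short.

\begin{lemma}\label{lem:weight}
Suppose $x_n\to p\in\GM$, $i(p,\alpha)=0$, $\ell_{x_n}(\alpha)\to0$, and $K(E_{x_n})\to K$. Put $R_n=R(x_n)$, and let $c$ be the largest weight of $\alpha$ in an element of $K$. There are $\kappa_n\in\ML$ and $\lambda_n\in K(E_{x_n})$ such that, on $x_n$:
\begin{enumerate}
\item[(i)] $\rho_{\kappa_n}=(c+o(1))R_n\hat\rho_\alpha$, and $|t(\nu)|\le i(\nu,\kappa_n)+O(i(\nu,\alpha))$ uniformly in $\nu$ and $n$;
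\item[(ii)] $\rho_{\lambda_n}=\hat\rho_\alpha/R_n$ and $|t(\lambda_n)|\to c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h=h_{x_n}$, $N=N(x_n)$, $M=1/\Ext_{x_n}(\alpha)$ and $D_n=(M+N^2/M)^{1/2}$. In the metric $\rho_h$, the surface $x_n$ is a cylinder of circumference $1$ and height $M$ with boundary identifications, and $h=|du|$. The twist $T_\alpha^k$ is a shear of this cylinder. So $T_\alpha^kh=|du\mp(k/M)dv|$, which is the vertical foliation of a constant multiple of $dw^2$. With (W2) we obtain
\[\rho_{T_\alpha^kh}=(M+k^2/M)^{1/2}\hat\rho_\alpha,\qquad t(T^k_\alpha h)=N+k+O(1).\]
Let $\kappa_n=T_\alpha^{-\lfloor N\rfloor}h$. Then $t(\kappa_n)=O(1)$, so (W1) gives the inequality in (i). Also $e_{x_n}(\kappa_n)=D_n+o(1)$. Applying the inequality to $\nu\in K(E_{x_n})$ and using (W3), we get $c\le\liminf D_n/R_n$.

The number $N+k$ is the scalar product of $(\sqrt M,k/\sqrt M)$ with the vector $(N/\sqrt M,\sqrt M)$ of length $D_n$. Since $M\to\infty$, we can choose integers $k=k_n$ such that the angle between the lines through these vectors tends to zero. Let $\lambda_n$ be the multiple of $T_\alpha^{k_n}h$ with $e_{x_n}(\lambda_n)=1/R_n$. Then $\lambda_n\in K(E_{x_n})$ and $|t(\lambda_n)|=(1+o(1))D_n/R_n$. By (W3), $\limsup D_n/R_n\le c$. Thus $D_n/R_n\to c$, and both parts follow.
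\end{proof}

Finally, we can change the length of a short curve while nearly preserving the rest of the surface.

\begin{lemma}\label{lem:surgery}
For every $\epsilon>0$ there is $\delta>0$ with the following property. If $\ell_x(\alpha)<\delta$ and $0<l<\delta$, there is $X\in\T$ with $\ell_X(\alpha)=l$ such that $\ell_X(\mu)/\ell_x(\mu)$ and $e_X(\mu)/e_x(\mu)$ are within $\epsilon$ of $1$ for all $\mu\ne0$ avoiding $\alpha$.
\end{lemma}

\begin{proof}
Take $m$ large and $\delta=\pi/(4m+3)$. By \eqref{eq:collar}, the standard collar $U$ of $\alpha$ has modulus $W>2m$. For $H>0$, let $X_H$ be obtained from $x$ by stretching $U_m$ vertically to height $H$. Thus $x=X_{W-2m}$, the annulus $U$ has modulus $H+2m$ in $X_H$, and every $X_H$ contains $\Omega=x\setminus U_m$ conformally.

The infinitesimal Beltrami coefficient of this path is $-1/(2H)$ on the middle cylinder and zero elsewhere. By Gardiner's variational formula \cite{Gar84} and Lemma \ref{lem:fourier},
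\[\Big|\frac{d}{dH}\log\Ext_{X_H}(\mu)\Big|\le\frac{|c_0|}{\Ext_{X_H}(\mu)}\le Ce^{-\pi(H+2m)}.\]
Integrating gives the bound for extremal length.

By \eqref{eq:schwarz}, each point of the middle cylinder of $X_H$ lies on a loop homotopic to $\alpha$ of hyperbolic length at most $\pi/(2m)$. Such a point lies in the standard collar of $\alpha$ in $X_H$, at distance at least $r=-\log\sinh(\pi/4m)$ from its boundary. The geodesic representative of $\mu$ misses that collar, so its $r$-neighborhood lies in $\Omega$. Applying the Schwarz lemma to discs of radius $r$ gives
\[\ell_{X_{H'}}(\mu)\le\coth(r/2)\,\ell_{X_H}(\mu)\]
for all $H,H'$. Since $r\to\infty$ with $m$, this gives the bound for hyperbolic length.

It remains to attain the value $l$. On $X_1$, take the maximum of the metric $\rho_{h_x}$ on $\Omega$ and the flat metric $|dw|$ on $U$. By \eqref{eq:outside} its area is at most $4m+2$. A loop homotopic to $\alpha$ lies in $\Omega$, lies in $U$, or crosses a cylinder of height $m$, so it has length at least one. Hence $\Ext_{X_1}(\alpha)\ge1/(4m+2)$, and \eqref{eq:collar} gives $\ell_{X_1}(\alpha)\ge\delta$. Since $\ell_{X_H}(\alpha)\to0$ as $H\to\infty$, continuity finishes the proof.
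\end{proof}

\section{Twist points and the second direction}\label{sec:twist}

Let $\Gamma=\{\gamma_1,\dots,\gamma_k\}$ be a multicurve and $w$ a vector of positive weights. Define
\[\pi_w(\mu)=\sum_jw_j\,i(\gamma_j,\mu)\,\gamma_j .\]
If $w$ is integral and $T=\prod T_{\gamma_j}^{w_j}$, then $|i(T^{-n}\mu,\nu)-n\,i(\pi_w\mu,\nu)|\le i(\mu,\nu)$ by \cite[Lemma 4.2]{Iva92}. So $T^{-n}\mu/n\to\pi_w(\mu)$ locally uniformly. Hence, for $X\in\T$,
\begin{equation}\label{eq:tau}
T^nX\longrightarrow\tau(X,w):=\big([\ell_X\circ\pi_w],[e_X\circ\pi_w]\big)\in\JB .
\end{equation}
By homogeneity and continuity, $\tau(X,w)\in\JB$ for every nonzero $w\ge0$. For $w>0$ we call it a \emph{twist point on} $\Gamma$. Its first coordinate is $[\sum w_j\ell_X(\gamma_j)\gamma_j]$. Its second coordinate was computed by Fortier Bourque \cite{FB}; see also \cite{AFB25}.

\begin{lemma}\label{lem:common}
Suppose that each of the open sets $V_1,\dots,V_r\subset\JB$ contains a twist point on $\Gamma$. Then there are one positive integer vector $w$ and points $X_1,\dots,X_r\in\T$ with $\tau(X_l,w)\in V_l$ for all $l$.
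\end{lemma}

\begin{proof}
Fix a twist point $\tau(X,w)$ and an index $j$. Let $g$ be the Dehn twist about a curve that crosses $\gamma_j$ and misses the rest of $\Gamma$. Then $\iota=i(g\gamma_j,\gamma_j)>0$. For small $\epsilon>0$ put
\[g_\epsilon=T_{\gamma_j}^{\lfloor w_j/(\iota\epsilon)\rfloor}\,g.\]
This mapping class fixes the other curves of $\Gamma$, and $\epsilon\,g_\epsilon\gamma_j\to w_j\gamma_j$ as $\epsilon\to0$. Let $w^\epsilon$ be $w$ with its $j$th entry replaced by $\epsilon$. Then $g_\epsilon\circ\pi_{w^\epsilon}\to\pi_w$ locally uniformly, so
\[\tau(g_\epsilon^{-1}X,w^\epsilon)\longrightarrow\tau(X,w).\]
Thus, without leaving an open set, we may replace the $j$th weight by any sufficiently small number while keeping the other weights. Apply this for $j=1$ to all $r$ twist points, with one small rational $\epsilon$. Repeat for $j=2,\dots,k$, and clear denominators.
\end{proof}

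\subsection{Approximation on a prescribed multicurve}

The point of the next proposition is that the multicurves depend only on the cone.

\begin{proposition}\label{prop:approx}
Let $\Sigma$ be a cone, and let $\Gamma_n$ be as in Proposition \ref{prop:dual}.
\begin{enumerate}
\item[(i)] If $\Sigma$ carries $p\in\GM$, there are twist points on $\Gamma_n$ whose second coordinates converge to $p$.
\item[(ii)] If $\Sigma$ carries $\omega=([\xi],p)\in\JB$, there are twist points on $\Gamma_n$ converging to $\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $x_n\to p$ in case (i), and $x_n\to\omega$ in case (ii). Write $R_n=R(x_n)$ and $Q_n=Q(x_n)$. We will pass to subsequences of $(x_n)$ and renumber them, leaving $(\Gamma_n)$ unchanged. By continuity it suffices to construct twist points with nonnegative weights.

We may assume that $Q_n/R_n$ converges and that $K(E_{x_n})\to K\subset\Sigma$. In case (ii) we also assume $K(L_{x_n})\to K'$. By \eqref{eq:walsh}, $K'\subset\Sigma$ and $a_j\le a_j(\xi)$ on $K'$. Evaluating on a lamination that meets every generator then shows $\xi\in K'$.

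We may further assume that, for each generator that is a curve, its length on $x_n$ either tends to zero or is bounded below. Let $A$ be the set of indices of the curves whose lengths tend to zero.

\smallskip
\emph{Step 1: the indices outside $A$.} For $j\notin A$ we find $v_{j,n}\ge0$ such that
\begin{equation}\label{eq:read}
v_{j,n}\,i(\nu_n,\gamma_{j,n})\to a_j(\nu)
\end{equation}
whenever $\nu_n\in K(E_{x_n})$ converges to $\nu$ along a subsequence. In case (ii) we require the same for $\nu_n\in K(L_{x_n})$.

If $G_j$ is a curve $\alpha$, take $v_{j,n}=|N(x_n)|$. Then \eqref{eq:read} follows from \eqref{eq:N}, \eqref{eq:bodies} and (W3).

Otherwise take $v_{j,n}=1/i(G_j,\gamma_{j,n})$. By Proposition \ref{prop:dual}, the continuous functions $\varphi_{j,n}=v_{j,n}i(\cdot,\gamma_{j,n})$ converge to $a_j$ uniformly on compact subsets of $\Sigma$. They do not depend on the sequence $(x_n)$. Fix a metric on $\ML$, and replace $(x_n)$ by a subsequence converging so fast that each $\nu\in K(E_{x_n})$ is within $1/n$ of some $\nu'\in K$ with $|\varphi_{j,n}(\nu)-\varphi_{j,n}(\nu')|<1/n$ for all these $j$. In case (ii), impose the same condition on $K(L_{x_n})$ and $K'$. Now \eqref{eq:read} holds.

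For $s\in[0,\infty)^k$ put
\[\sigma_n(s)=\sum_{j\notin A}v_{j,n}s_j\gamma_{j,n},\qquad f(s)=\max_{\nu\in K}\sum_{j\notin A}a_j(\nu)s_j .\]
Taking maxima in \eqref{eq:read} gives, uniformly for bounded $s$,
\begin{equation}\label{eq:sigma}
E_{x_n}(\sigma_n(s))\to f(s),\qquad\text{and in case (ii)}\quad L_{x_n}(\sigma_n(s))\to\sum_{j\notin A}a_j(\xi)s_j .
\end{equation}

\smallskip
\emph{Step 2: the short curves split off.} For $j\in A$, let $c_j=\max_Ka_j$. We claim that for every $\mu\in\ML$, with $s_j=i(G_j,\mu)$,
\begin{equation}\label{eq:split}
E_p(\mu)^2=f(s)^2+\sum_{j\in A}c_j^2s_j^2 .
\end{equation}
For $j\in A$, let $\kappa_{j,n}$ and $\lambda_{j,n}$ be given by Lemma \ref{lem:weight}, and put $\theta_{j,n}=\hat\rho_{G_j}$ on $x_n$ and $r_j=c_js_j$. Add an index $0$, with
\[\theta_{0,n}=\hat\rho_{\sigma_n(s)},\qquad\lambda_{0,n}=\sigma_n(s)^*/R_n\in K(E_{x_n}),\qquad r_0=f(s).\]
This index is omitted if $f(s)=0$. By Lemma \ref{lem:orth}, the $\theta_{j,n}$ are asymptotically orthonormal.

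Let $\nu\in K$, and choose $\nu_n\in K(E_{x_n})$ converging to $\nu$. Then $\|R_n\rho_{\nu_n}\|\le1$. By \eqref{eq:read}, Lemma \ref{lem:weight}(i), \eqref{eq:CS} and \eqref{eq:sigma},
\begin{align*}
i(\nu,\mu)=\sum_{j=1}^ka_j(\nu)s_j
&\le i(\nu_n,\sigma_n(s))+\sum_{j\in A}s_j\,i(\nu_n,\kappa_{j,n})+o(1)\\
&\le\Big\langle R_n\rho_{\nu_n},\sum_{j\in A\cup\{0\}}r_j\theta_{j,n}\Big\rangle+o(1)
\le\Big(\sum r_j^2\Big)^{1/2}+o(1).
\end{align*}
This is the upper bound in \eqref{eq:split}.

Conversely, $\liminf i(\lambda_{j,n},\mu)\ge r_j$ for each $j$. For $j\in A$ this follows from Lemma \ref{lem:weight}(ii) and (W3). For $j=0$, we have $i(\lambda_{0,n},\sigma_n(s))\to f(s)$, so by \eqref{eq:read} every accumulation point $\lambda$ of $\lambda_{0,n}$ satisfies $\sum_{j\notin A}a_j(\lambda)s_j=f(s)$. Since $i(\lambda_{j,n},\mu)\le\langle\theta_{j,n},\rho_\mu\rangle/R_n$, Bessel's inequality gives
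\[\sum r_j^2\le\lim\|\rho_\mu\|^2/R_n^2=E_p(\mu)^2.\]
This proves \eqref{eq:split}.

\smallskip
\emph{Step 3: proof of (i).} Put $X_n=x_n$, and put $v_{j,n}=c_jR_n/e_{x_n}(G_j)$ for $j\in A$. Define weights on $\Gamma_n$ by $w_{j,n}=u_{j,n}v_{j,n}$. Then
\[\pi_{w_n}(\mu)=\sum_jv_{j,n}\,i(u_{j,n}\gamma_{j,n},\mu)\,\gamma_{j,n},\]
and $i(u_{j,n}\gamma_{j,n},\mu)\to i(G_j,\mu)$ locally uniformly. By \eqref{eq:add}, \eqref{eq:sigma} and \eqref{eq:split},
\begin{equation}\label{eq:Econv}
R_n^{-1}\,e_{X_n}\circ\pi_{w_n}\to E_p
\end{equation}
locally uniformly. This proves (i).

\smallskip
\emph{Step 4: proof of (ii).} We need, in addition to \eqref{eq:Econv},
\begin{equation}\label{eq:Lconv}
v_{j,n}\,\ell_{X_n}(\gamma_{j,n})/Q_n\to a_j(\xi)\quad\text{for all }j,
\end{equation}
since the first coordinate of $\tau(X_n,w_n)$ then tends to $[\xi]$. For $j\notin A$, this is \eqref{eq:sigma}.

Suppose first that $\lim Q_n/R_n>0$, and let $j\in A$. The left side of \eqref{eq:Lconv} tends to zero, because $\ell_{x_n}(G_j)/e_{x_n}(G_j)\to0$ by \eqref{eq:collar}. Choose $\nu_n\in K(L_{x_n})$ converging to $\xi$. By (W3) and Lemmas \ref{lem:weight} and \ref{lem:orth},
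\[a_j(\xi)\le\liminf i(\nu_n,\kappa_{j,n})\le\liminf\frac{\ell_{x_n}(\kappa_{j,n})}{Q_n}\le\liminf\frac{\langle\rho_{\hyp},\rho_{\kappa_{j,n}}\rangle}{Q_n}=0 .\]
So \eqref{eq:Lconv} holds.

Suppose now that $Q_n/R_n\to0$. We change $X_n$, and we change $v_{j,n}$ for $j\in A$. Put $\epsilon_n=(Q_n/R_n)^{1/2}$, and define $l_{j,n}$ and $v_{j,n}$ by
\[\sqrt{\pi l_{j,n}}=\frac{(a_j(\xi)+\epsilon_n)Q_n}{(c_j+\epsilon_n)R_n},\qquad v_{j,n}=\frac{(a_j(\xi)+\epsilon_n)Q_n}{l_{j,n}} .\]
Then $l_{j,n}\to0$. Apply Lemma \ref{lem:surgery} successively to the curves $G_j$ with $j\in A$. This gives $X_n$ with $\ell_{X_n}(G_j)=(1+o(1))l_{j,n}$, on which both lengths of $\sigma_n(s)$ agree with those on $x_n$ up to a factor $1+o(1)$, uniformly in $s$. So \eqref{eq:Lconv} holds for all $j$. By \eqref{eq:collar}, $v_{j,n}e_{X_n}(G_j)/R_n\to c_j$ for $j\in A$. Hence \eqref{eq:Econv} follows as in Step 3.
\end{proof}

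We also need two ways of lifting points to $\JB$.

\begin{lemma}\label{lem:lift}
Every $q\in\GM$ has a lift to $\JB$ carried by $\Sigma_q$. If $[\eta]\in\PML$ and $G$ is an ergodic lamination with $i(\eta,G)=0$, then $([\eta],[G])\in\JB$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:approx}(i) to $q$ and $\Sigma_q$. The first coordinates of the twist points are combinations of the $u_{j,n}\gamma_{j,n}$, so they accumulate only at classes of elements of $\Sigma_q$. This proves the first assertion.

For the second, apply Proposition \ref{prop:dual} to a cone containing $\eta$ with $G_1$ proportional to $G$. Since $\JB$ is closed, it suffices to show that $([\sum a_j\gamma_j],[\gamma_1])\in\JB$ for any multicurve and any $a_j>0$. Choose $X$ with $\ell_X(\gamma_1)=\epsilon$ and $\ell_X(\gamma_j)=1$ for $j>1$, and let $w_j=a_j/\ell_X(\gamma_j)$. The first coordinate of $\tau(X,w)$ is $[\sum a_j\gamma_j]$. As $\epsilon\to0$, \eqref{eq:collar} shows that $w_1e_X(\gamma_1)\to\infty$, while the other $w_je_X(\gamma_j)$ stay bounded. So the second coordinate tends to $[\gamma_1]$.
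\end{proof}

\subsection{Proofs of Theorems \ref{thm:GM}, \ref{thm:joint} and \ref{thm:twist}}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
If the $\omega_k$ lie in each other's zero sets, one cone carries all of them. By Proposition \ref{prop:approx}(ii), for large $n$ the interior of every $V_k$ contains a twist point on $\Gamma_n$. Lemma \ref{lem:common} and \eqref{eq:tau} then give $T$ and the $X_k$.

Conversely, suppose that such $T$ and $X_k$ exist for all neighborhoods. For any metric $d$ as in Corollary \ref{cor:metrics},
\[d(T^nX_k,T^nX_l)-d(b,T^nX_l)=d(X_k,X_l)-d(b,T^nX_l)\to-\infty .\]
So $\Delta_b(\omega_k,\omega_l)=-\infty$. Taking $d=d_T$ and $d=d_{\Th}$ in Proposition \ref{prop:first} gives $\omega_l\in Z(\omega_k)$.
\end{proof}

By Lemma \ref{lem:lift}, two points of $\GM$ with zero intersection have lifts in each other's zero sets. The same holds in $\PML$, using lifts $([\eta],[G])$ with $G$ an ergodic component of $\eta$. The proof above therefore shows that, in each of the three boundaries and for every metric as in Corollary \ref{cor:metrics},
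\begin{equation}\label{eq:minus}
\omega'\in Z(\omega)\ \Longrightarrow\ \Delta_b(\omega,\omega')=-\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:GM}]
By \eqref{eq:minus} and Proposition \ref{prop:first}, $\Delta_b^T(p,q)$ is $-\infty$ if $i(p,q)=0$ and $+\infty$ otherwise. Since $Z(p)$ is closed, \eqref{eq:criterion} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
In (i) and (ii), the first inclusion follows from \eqref{eq:minus}. The last follows from Proposition \ref{prop:first}, because the last set is closed. If $i(\omega,q)=0$, a lift of $q$ carried by $\Sigma_q$ lies in $Z(\omega)$. If $i(\omega,\eta)=0$, so does $([\eta],[G])$ for an ergodic component $G$ of $\eta$. This proves the statements about images.

For (iii), part (i) shows that both unions lie in the set on the right. Conversely, let $\omega'=([\eta],q)$ with $i(\xi,q)=0$. Choose $\lambda\in\Sigma_q$ with $E_q\le i(\lambda,\cdot)$, and put $\zeta=\xi+\epsilon\lambda$. Every point of $\PML$ is a Busemann point of the Thurston metric \cite[Theorem 4.1]{Wal14}. So there is a path converging to $[\zeta]$ along which $\Phi_\zeta^{\Th}\to-\infty$, that is, $\sup i(\zeta,\cdot)/\ell_x\to0$. Along this path,
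\[\sup\frac{E_q}{e_x}\le\frac{C_0}{\epsilon}\,\sup\frac{i(\zeta,\cdot)}{\ell_x}\to0 .\]
Letting $\epsilon\to0$, we obtain $x_n\to[\xi]$ with $\Phi^T_q(x_n)\to-\infty$. Pass to a subsequence converging to some $\omega\in\JB$. Choose $z_n\to\omega'$ with $\Phi^T_{z_n}(x_n)\le\Phi_q^T(x_n)+1$. Then $\Delta^T_b(\omega,\omega')=-\infty$, so $\omega'\in\star_b^T(\omega)$.
\end{proof}

\subsection{Applications}

Corollary \ref{cor:metrics} is immediate from \eqref{eq:minus}.

We next recover \eqref{eq:JT}. For the Thurston metric, \eqref{eq:minus} and Proposition \ref{prop:first} show that $\Delta_b^{\Th}([\xi],[\eta])$ is $-\infty$ if $i(\xi,\eta)=0$ and $+\infty$ otherwise. For the Teichm\"uller metric, the last proof shows that $\Delta_b^T([\xi],[\eta])=-\infty$ if some lift $([\eta],q)$ has $i(\xi,q)=0$. Otherwise it is $+\infty$ by Proposition \ref{prop:first}. By Lemmas \ref{lem:support} and \ref{lem:lift}, such a lift exists exactly when $[\eta]$ lies in the closed set $Z^{(2)}([\xi])$.

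\begin{proof}[Proof of Corollary \ref{cor:curve}]
The first assertion follows from Theorem \ref{thm:GM} and Lemma \ref{lem:support}. Disjoint curves lie in each other's stars, so the star distance is at most the curve graph distance.

Conversely, let $p_0,\dots,p_n\in\GM$ satisfy $i(p_j,p_{j+1})=0$, where $p_0$ and $p_n$ are curves. Choose a generator $G_j$ of each $\Sigma_{p_j}$. If some $G_j$ filled $S$, its neighbors would have the same support, and inductively so would $p_0$. So no $G_j$ fills $S$. Let $\gamma_j=G_j$ if $G_j$ is a curve. Otherwise let $\gamma_j$ be an essential boundary curve of the subsurface filled by $G_j$. Every measured lamination crossing $\gamma_j$ crosses $G_j$. Hence $i(\gamma_j,G_{j+1})=0$, and then $i(\gamma_j,\gamma_{j+1})=0$. This gives a path of length at most $n$ in the curve graph.
\end{proof}

\section{Dependence on the basepoint}\label{sec:example}

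Let $\alpha,\beta$ be distinct disjoint curves, and let $p\in\GM$ be carried by their cone. Call $p$ \emph{diagonal} if $E_p^2=c\,i(\alpha,\cdot)^2+c'\,i(\beta,\cdot)^2$ for some $c,c'\ge0$. Diagonal points form a closed set. A point $[a\alpha+a'\beta]$ with $a,a'>0$ is not diagonal. By \eqref{eq:split},
\begin{equation}\label{eq:notshort}
\text{if $p$ is not diagonal and $x_n\to p$, then }\liminf e_{x_n}(\alpha)>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Choose a curve $\beta'$ that is nonseparating or bounds a twice-punctured disc, and extend it to a pants decomposition. Let $Y$ be the subsurface of complexity one that contains $\beta'$ and is cut out by the other pants curves. Choose a pants curve $\alpha\subset\partial Y$, a third pants curve $\alpha'$, and a curve $\beta\subset Y$ crossing $\beta'$. Then $\beta$ and $\beta'$ fill $Y$.

There is a curve $\delta$ that is disjoint from $\beta'$ and crosses both $\alpha$ and $\alpha'$. The curves $(T_\alpha T_{\alpha'})^k\delta$ are disjoint from $\beta'$ and converge projectively to $\zeta=a\alpha+a'\alpha'$ with $a,a'>0$. By Lemma \ref{lem:lift}, $\omega'=([\beta'],q)$ lies in $\JB$, where $q=[\zeta]$. Scale $\zeta$ so that $E_q=i(\zeta,\cdot)$. Then $\Phi_q^T(x)=\log e_x(\zeta)$.

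By Proposition \ref{prop:approx}(i) applied to $[\alpha+\beta]$, there is a twist point $\omega=\tau(X,w)$ on $\{\alpha,\beta\}$ whose second coordinate $p$ is not diagonal. We may take $w$ integral. Since $i(p,\beta')>0$, Theorem \ref{thm:joint}(i) gives $\omega\notin\star^T(\omega')$.

We claim that $\Delta^T_b(\omega,\omega')$ is finite. The multitwist $T$ defining $\omega$ fixes $\zeta$, so $\Phi^T_q(T^nX)$ is constant. Hence $\Delta^T_b(\omega,\omega')<\infty$.

Suppose that $\Delta^T_b(\omega,\omega')=-\infty$. Then there are $x_n\to\omega$ and $z_n\to\omega'$ with
\[\epsilon_n:=\exp\Phi^T_{z_n}(x_n)=\max_{K(E_{z_n})}e_{x_n}\to0 .\]
Pass to a subsequence along which $K(E_{x_n})$, $K(E_{z_n})$ and $K(L_{z_n})$ converge. By \eqref{eq:notshort}, both $e_{x_n}(\alpha)$ and $e_{z_n}(\alpha)$ are bounded below.

Apply \eqref{eq:N} on $x_n$ to elements of $K(E_{x_n})$. It shows that $|N(x_n)|E_{x_n}(\alpha)$ is bounded above. Apply it on $x_n$ to elements of $K(E_{z_n})$ converging to $\zeta$. It shows that $\liminf|N(x_n)|E_{z_n}(\alpha)\ge a$. So for large $n$ and some constants $c,c'>0$,
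\[E_{z_n}(\alpha)\ge cE_{x_n}(\alpha)\ge c'/R(x_n).\]
Let $\mu_n=h_{z_n}$. Then $i(\mu_n,\alpha)=1$ and $E_{z_n}(\alpha)\mu_n\in K(E_{z_n})$. Therefore
\begin{equation}\label{eq:small}
E_{x_n}(\mu_n)\le\frac{\epsilon_n}{R(x_n)E_{z_n}(\alpha)}\to0,\qquad
L_{z_n}(\mu_n)\le\frac{C_0}{Q(z_n)e_{z_n}(\alpha)}\to0 .
\end{equation}

Choose $\lambda_n\in K(E_{x_n})$ whose limit gives $\beta$ positive weight, and $\eta_n\in K(L_{z_n})$ converging to a positive multiple of $\beta'$. On the hyperbolic surface $b$, every geodesic arc crossing $Y$ meets $\beta\cup\beta'$. It meets one of the two at an angle bounded below, since an arc nearly tangent to one follows it until it crosses the other. For large $n$, a short segment of fixed length about such a crossing has $\lambda_n$-measure or $\eta_n$-measure bounded below. A curve $\mu$ has at least $i(\mu,\alpha)/2$ arcs crossing $Y$. Hence there is $c''>0$ such that, for large $n$,
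\[E_{x_n}(\mu)+L_{z_n}(\mu)\ge i(\lambda_n,\mu)+i(\eta_n,\mu)\ge c''\,i(\mu,\alpha)\]
for all curves $\mu$, and by density for all $\mu\in\ML$. Taking $\mu=\mu_n$ contradicts \eqref{eq:small}. This proves the claim.

For another basepoint $b'$,
\[\Delta^T_{b'}(\omega,\omega')=\Delta^T_b(\omega,\omega')-\Phi_q^T(b').\]
The function $\Phi_q^T(b')=\log e_{b'}(\zeta)$ takes every real value, so the left side takes both signs. The theorem now follows from \eqref{eq:criterion}.
\end{proof}

\end{document}
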